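\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\def\C{{\bf C}}
\def\B{{\cal B}}
\def\tr{{\mathrm{tr\,}}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dynamically corrected gates\\ of polynomial duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a fixed number of qubits coupled to an unknown quantum
environment and driven by a control of bounded strength. We prove that
every gate can be performed so that the effect of the coupling cancels
to order $p$, in a time polynomial in $p$. Earlier constructions need
either exponential time or infinitely strong pulses. Lower bounds for
the time and for the error are also given.
\end{abstract}

\section{Introduction}

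This paper is about the Schr\"odinger equation
\begin{equation}
\label{schr}
i\,\frac{dU}{dt}=\bigl(h(t)\otimes 1+zE\bigr)U,\qquad U(0)=1,
\end{equation}
in the space $\C^d\otimes\B$, where $d=2^n$. The first factor describes
$n$ qubits. The second is an arbitrary Hilbert space, called the
{\em bath}. The {\em noise} $E$ is an arbitrary bounded self-adjoint
operator on $\C^d\otimes\B$; it includes the Hamiltonian of the bath
itself. We are allowed to choose $h$, knowing neither $\B$ nor $E$, and
we want to apply a given unitary matrix to the qubits with as little
disturbance as possible.

A {\em control} is a piecewise constant function $h$ on an interval
$[0,T]$, $T>0$, whose values are Hermitian $d\times d$ matrices with
\begin{equation}
\label{bound}
\|h(t)\|\leq 1.
\end{equation}
Its constant pieces are called {\em segments}, and $T=T(h)$ is its
{\em duration}. Let $U_h(z)$ be the value at $t=T$ of the solution of
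(\ref{schr}). This is an entire function of $z$, and
$U_h(0)=G\otimes 1$ with a unitary matrix $G$, the {\em gate} of $h$.
We write $G$ instead of $G\otimes 1$ when no confusion can arise.

We say that $h$ has {\em order} $p$ if, for every bath and every noise,
\begin{equation}
\label{order}
U_h(z)\equiv G\otimes K(z)\pmod{z^{p+1}},
\end{equation}
where $K$ is a polynomial whose coefficients are operators on the bath.
These coefficients may depend on $E$. A control with this property is
known as a {\em dynamically corrected gate} \cite{KV}. The case $G=1$,
in which the qubits are merely stored, is called {\em dynamical
decoupling} \cite{VKL}.

Controls of order $1$ were found by Viola and Knill \cite{VK} for $G=1$,
and by Khodjasteh and Viola \cite{KV} for all gates. Khodjasteh, Lidar
and Viola \cite{KLV} reached every order by a recursion which gains one
order at a time and multiplies the duration by a bounded factor at each
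step.
\vspace{.1in}

\noindent
{\bf Theorem A} {\em For every unitary matrix $G$ and every $p\geq1$
there is a control of order $p$ with gate $G$ and duration at most
$C^p$, where $C$ depends only on $n$.}
\vspace{.1in}

Much more is known if one drops (\ref{bound}) and admits {\em ideal
pulses}, that is, unitary matrices applied to the qubits in zero time.
The first decoupling sequences of arbitrary order \cite{KL} also had
exponential length. Then Uhrig \cite{U} discovered that $p$ ideal
pulses, placed at Chebyshev nodes, remove dephasing of a qubit to order
$p$, and Yang and Liu \cite{YL} proved this for a general bath. By
nesting such sequences one removes an arbitrary noise with
$O(p^{2n})$ ideal pulses \cite{WFL,WL,JI}.

An ideal pulse requires an infinite field. Uhrig and Pasini \cite{UP}
adapted Uhrig's sequence to pulses of finite length, but the order
which they obtain is limited by the order of the individual pulses.
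Lie algebraic criteria for the existence of corrected gates were given
recently in \cite{HB}. As far as we know, it has remained open whether
the exponential growth in Theorem A can be avoided, even for one qubit
and $G=1$. We show that it can.

\begin{theorem}\label{main}
{\rm (a)} For every unitary matrix $G$ of size $2^n$ and every even
$p\geq 2$ there is a control of order $p$ with gate $G$ which has at
most $3(p+1)^{4n+1}$ segments and duration at most $8(p+1)^{8n+2}$.

{\rm (b)} Every control of order $p\geq1$ has duration at least
$p^2/196$.
\end{theorem}

So the least duration lies between two fixed powers of $p$. The controls
in (a) are explicit, and no equations have to be solved to find the
lengths of their segments.

For a noise of given strength $\eta$, define the {\em error} of a
control with gate $G$ as
$$\epsilon(h,\eta)=\sup_{\B,\ \|E\|\leq\eta}\ \inf_V\,
\|U_h(1)-G\otimes V\|,$$
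where $V$ runs over the unitary operators on $\B$. The estimate of
\cite{KLV}, with the best choice of $p$, has the form
$\exp(-c\log^2(1/\eta))$. Theorem \ref{main} replaces the logarithm by a
power.

\begin{corollary}\label{cor}
For every $G$ and every positive $\eta\leq 3^{-8n-1}/60$ there is a
control $h$ with gate $G$ and duration at most $\eta^{-2}$ such that
$$\epsilon(h,\eta)\leq 15\exp\left(-(60\eta)^{-1/(8n+1)}\right).$$
\end{corollary}

For controls of such duration, only the power of $\eta$ and the
constants in this estimate can be improved, see Proposition \ref{floor}.

The proof of Theorem \ref{main} rests on a deformation argument. We
consider a cyclic product of propagators, in which the time steps are
values of the sine at equally spaced angles. Whether this product equals
$1$ to order $p$ turns out to be independent of the phase of the angles.
For one phase the product collapses, because its factors cancel in
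pairs. For another phase exactly one step has zero duration, and we
obtain an identity between two controls and one ideal pulse
(Proposition \ref{absorb}). With this identity all ideal pulses can be
eliminated from a nested Uhrig sequence.

A similar passage from exponential to polynomial size was recently made
for Trotter product formulas by Murota, Dai and Koczor \cite{MDK}. We do
not use their result. Product formulas of high order contain steps
backward in time, and such steps are not available in (\ref{schr}).

Section 2 contains the proofs of Theorem \ref{main} and Corollary
\ref{cor}. Section 3 deals with the lower bound for the error, with
restricted sets of controls, and with noise that depends on time.

\section{Construction of controls}

Fix an odd integer $M=2m+1\geq 3$; it will be equal to $p+1$. Put
$$\delta=\frac{\pi}{2M},\qquad \omega=4\delta=\frac{2\pi}{M},$$
and notice that
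\begin{equation}
\label{range}
1\leq M\sin\theta\leq M\quad\mbox{for}\quad
\delta\leq\theta\leq\pi-\delta .
\end{equation}
By a {\em series} we mean a formal power series in $z$ whose
coefficients are operators on $\C^d\otimes\B$ and whose constant term is
invertible. The sign $\equiv$ denotes congruence modulo $z^M$. It is
preserved by products and by the substitutions $z\mapsto\lambda z$. For
a series $a$ we put
$$\widetilde a(z)=a(-z)^{-1},$$
and we call $a$ {\em symmetric} if $a(0)=1$ and $\widetilde a=a$. For
example, $\widetilde a\,a$ is symmetric for every $a$.

As in \cite{KV,KLV}, we use three operations on controls.
\newline
1. The {\em product} $h_2h_1$ is $h_1$ followed by $h_2$. We have
$U_{h_2h_1}=U_{h_2}U_{h_1}$.
\newline
2. The {\em dilation} of $h$ by a factor $\lambda\geq1$ is the control
$\lambda^{-1}h(t/\lambda)$ of duration $\lambda T(h)$. Its propagator is
$U_h(\lambda z)$.
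\newline
3. The {\em reversal} of $h$ is $\widetilde h(t)=-h(T-t)$. Its
propagator is $U_h(-z)^{-1}$.

These formulas hold because a segment of length $\tau$ with value $H$
has the propagator $\exp(-i\tau(H+zE))$. All three operations preserve
(\ref{bound}). From now on we write $h(z)$ for $U_h(z)$; the two
meanings of the tilde then agree.

\begin{lemma}\label{cyclic}
Let $F(\theta)=1+\sum_{k\geq1}F_k(\theta)z^k$, where each $F_k$ is a
trigonometric polynomial of degree at most $k$ with operator
coefficients, and let
\begin{equation}
\label{P}
P(\theta)=F(\theta+(M-1)\omega)\cdots F(\theta+\omega)F(\theta).
\end{equation}
If $P(\theta_0)=1$ for one real $\theta_0$, then $P(\theta)\equiv1$ for
all real $\theta$.
\end{lemma}

{\em Proof.} The coefficient $P_k(\theta)$ of $z^k$ in $P(\theta)$ is a
trigonometric polynomial of degree at most $k$. As $F$ has period
$M\omega$,
\begin{equation}
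\label{conj}
P(\theta+\omega)=F(\theta)P(\theta)F(\theta)^{-1}.
\end{equation}
Let $1\leq k<M$, and suppose that $P_1,\ldots,P_{k-1}$ vanish
identically. Comparing the coefficients of $z^k$ in (\ref{conj}), we get
$P_k(\theta+\omega)=P_k(\theta)$. A trigonometric polynomial of degree
less than $M$ with period $2\pi/M$ is constant. Hence
$P_k=P_k(\theta_0)=0$, and the lemma follows by induction.
\hfill$\Box$
\vspace{.1in}

We will apply this to products of series of the form
$a(z\sin(\theta+c))$, for which the condition on the degrees is evident.

Let $s$ be a unitary $d\times d$ matrix. We say that a control $u$
{\em absorbs} $s$ if there is a control $v$, of the same duration as $u$
and with no more segments, such that
\begin{equation}
\label{abs}
u(z)\,s\equiv v(z)\quad\mbox{for every bath and every noise.}
\end{equation}
In other words, $v$ imitates the ideal pulse $s$ followed by $u$. If $u$
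absorbs $s$, then so does every dilation of $u$, and so does $wu$ for
every control $w$.

\begin{proposition}\label{absorb}
Let $a$ be a control with gate $s$. Then there is a control $u$ which
absorbs $s$ and is a product of $M$ dilations of $\widetilde a$ and $a$,
by factors in $[1,M]$. The first of them in time is a dilation of
$\widetilde a$, and the gate of $u$ is $s^{-1}$.
\end{proposition}

{\em Proof.} Put
$$F(\theta)=\widetilde a\bigl(Mz\sin(\theta+\delta)\bigr)\,
a\bigl(Mz\sin\theta\bigr).$$
The constant term of this series is $s^{-1}s=1$. The definition of the
tilde gives
\begin{equation}
\label{refl}
F(-\delta-\theta)=F(\theta)^{-1},\qquad F(-\delta/2)=1.
\end{equation}
For $\theta_0=-\delta/2-m\omega$, the angles in (\ref{P}) are
$-\delta/2+j\omega$ with $-m\leq j\leq m$. By (\ref{refl}) the middle
factor equals $1$, and the others cancel in pairs, from the middle
outward. So $P(\theta_0)=1$, and Lemma \ref{cyclic} shows that
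$P(0)\equiv1$. By periodicity this can be written as
$$F(-\omega)F(-2\omega)\cdots F(-m\omega)\cdot
F(m\omega)\cdots F(\omega)F(0)\equiv1.$$
Here $F(-j\omega)=F(j\omega-\delta)^{-1}$ by (\ref{refl}), and
$F(0)=\widetilde a(Mz\sin\delta)\,s$. Therefore (\ref{abs}) holds with
\begin{eqnarray*}
u(z)&=&F(m\omega)\cdots F(\omega)\,\widetilde a(Mz\sin\delta),\\
v(z)&=&F(m\omega-\delta)\cdots F(\omega-\delta).
\end{eqnarray*}
The sines in these products are taken at the angles $\delta$, $j\omega$
and $j\omega\pm\delta$, where $1\leq j\leq m$. Since
$m\omega=\pi-2\delta$, all these angles belong to $[\delta,\pi-\delta]$.
By (\ref{range}), $u$ and $v$ are the propagators of controls which
consist of $M$ and $M-1$ dilations of $\widetilde a$ and $a$,
respectively. These controls do not depend on the noise. Their gates are
$s^{-1}$ and $1$, and
$$T(u)-T(v)=M\,T(a)\sum_{j=-m}^{m}\sin(j\omega+\delta)=0.$$
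This proves the proposition.
\hfill$\Box$

\begin{example}
{\rm For $M=3$, after a change of scale, (\ref{abs}) becomes
$$\widetilde a(z)\,a(\sqrt3z)\,\widetilde a(z)\,s\equiv
\widetilde a(\sqrt3z)\,a(2z)\pmod{z^3}.$$
To check this directly, write $a(z)\equiv s\exp(zA+z^2B)$, so that
$\widetilde a(z)\equiv\exp(zA-z^2B)s^{-1}$. Then both sides are
congruent to $\exp\bigl((2+\sqrt3)zA+z^2B\bigr)$.}
\hfill$\Box$
\end{example}

Next we make one control absorb several pulses.

\begin{lemma}\label{common}
For any unitary matrices $s_1,\ldots,s_k$ there is a control $D$ which
absorbs each of them and has a symmetric propagator. It has at most
$3M^k$ segments, and $T(D)\leq 8M^{2k}$.
\end{lemma}

{\em Proof.} We construct controls $u_j$ which absorb $s_1,\ldots,s_j$,
starting from the empty product $u_0$. Every unitary matrix has the form
$\exp(-i\pi H)$ with $H$ Hermitian and $\|H\|\leq1$. So we can choose a
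control $b_j$, consisting of one segment of length $\pi$, such that
$b_ju_{j-1}$ has gate $s_j^{-1}$. Let $a$ be the reversal of
$b_ju_{j-1}$. Its gate is $s_j$, and Proposition \ref{absorb} gives a
control $u_j$ which absorbs $s_j$. This control begins with a dilation
of $\widetilde a=b_ju_{j-1}$, hence with a dilation of $u_{j-1}$. Thus
it absorbs $s_1,\ldots,s_{j-1}$ as well.

If $N_j$ is the number of segments of $u_j$, then
$$N_j\leq M(N_{j-1}+1),\qquad T(u_j)\leq M^2\bigl(T(u_{j-1})+\pi\bigr).$$
As $M\geq3$, it follows that $N_k\leq\frac32M^k$ and
$T(u_k)\leq\frac98\pi M^{2k}<4M^{2k}$. The control
$D=\widetilde u_k\,u_k$ has the required properties.
\hfill$\Box$
\vspace{.1in}

The last ingredient is the theorem on Uhrig's sequence \cite{U,YL}, in
the form needed for nesting; compare \cite{WL}. It is not new, but it
follows quickly from Lemma \ref{cyclic}, so we include a proof. Put
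$$\lambda_j=M\sin\bigl((2j-1)\delta\bigr),\qquad 1\leq j\leq M.$$
Then $1\leq\lambda_j\leq M$ and $\lambda_j=\lambda_{M+1-j}$.

\begin{lemma}\label{uhrig}
Let $\alpha$ be a symmetric series and $\sigma$ a unitary matrix with
$\sigma^2=1$. Then the series
\begin{equation}
\label{R}
R_\sigma\alpha\,(z)=\alpha(\lambda_Mz)\,\sigma\,\alpha(\lambda_{M-1}z)\,
\sigma\cdots\sigma\,\alpha(\lambda_1z)
\end{equation}
is symmetric and commutes with $\sigma$ modulo $z^M$. If $\alpha$
commutes modulo $z^M$ with a matrix $\sigma'$, and
$\sigma\sigma'=\pm\sigma'\sigma$, then $R_\sigma\alpha$ also commutes
with $\sigma'$ modulo $z^M$.
\end{lemma}

{\em Proof.} The series $\beta=\sigma\alpha\sigma$ is symmetric. As $M$
is odd,
$$R:=R_\sigma\alpha=\alpha(\lambda_Mz)\beta(\lambda_{M-1}z)\cdots
\beta(\lambda_2z)\alpha(\lambda_1z).$$
This product of symmetric series reads the same in both directions, so
it is symmetric. Under the assumptions of the last assertion, $\beta$
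commutes with $\sigma'$ modulo $z^M$, and hence so does $R$.

Now put
$$F(\theta)=\beta\bigl(Mz\sin(\theta+2\delta)\bigr)\,
\alpha\bigl(Mz\sin\theta\bigr).$$
Then $P(\theta)$ is a product of $2M$ factors, which we number
$j=0,\ldots,2M-1$ from right to left. The factor number $j$ has the
argument $Mz\sin(\theta+j\pi/M)$; it is $\alpha$ for even $j$ and
$\beta$ for odd $j$. When $\theta=0$, the factors $0$ and $M$ are equal
to $1$, and the factors $j$ and $2M-j$ are mutually inverse for
$0<j<M$. So $P(0)=1$, and $P(\delta)\equiv1$ by Lemma \ref{cyclic}.

When $\theta=\delta$, the product of the factors with $j<M$ is $R$. The
factors $j$ and $2M-1-j$ have opposite arguments, and one of them is
$\alpha$ while the other is $\beta$. Thus the product of the factors
with $j\geq M$ is $(\sigma R\sigma)^{-1}$. We conclude that
$R\equiv\sigma R\sigma$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem \ref{main}}. (a) We first build a nested Uhrig
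sequence with ideal pulses, using the control $D$ of Lemma \ref{common}
in place of free evolution. Then each pulse is absorbed by the copy of
$D$ which follows it.

Take $M=p+1$. Let $\sigma_1,\ldots,\sigma_{2n}$ be the Pauli matrices
$X$ and $Z$ of the $n$ qubits. They are unitary involutions, any two of
them commute or anticommute, and they generate the algebra of all
$d\times d$ matrices. Apply Lemma \ref{common} to the $2n+1$ matrices
$\sigma_1,\ldots,\sigma_{2n},G$, and define
$$\alpha_0(z)=D(z),\qquad \alpha_j=R_{\sigma_j}\alpha_{j-1},\quad
1\leq j\leq 2n.$$
By Lemma \ref{uhrig} and induction, $\alpha_j$ is symmetric and commutes
with $\sigma_1,\ldots,\sigma_j$ modulo $z^M$. An operator on
$\C^d\otimes\B$ which commutes with all $d\times d$ matrices acts on the
bath alone. Therefore
\begin{equation}
\label{ideal}
\alpha_{2n}(z)\,G\equiv G\otimes K(z),\qquad K(0)=1.
\end{equation}

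On the other hand, repeated substitution in (\ref{R}) gives
$$\alpha_{2n}(z)\,G=D(\mu_Lz)s_L\cdots D(\mu_2z)s_2\,D(\mu_1z)s_1,
\qquad L=M^{2n}.$$
Here $s_1=G$, each of $s_2,\ldots,s_L$ is one of the $\sigma_j$, and
each $\mu_l$ is a product of $2n$ of the numbers $\lambda_j$, so that
$1\leq\mu_l\leq M^{2n}$. The dilation of $D$ by $\mu_l$ absorbs $s_l$.
Let $v_l$ be the corresponding control in (\ref{abs}), and put
$h=v_L\cdots v_1$. This control does not depend on the noise, and by
(\ref{ideal}) it has gate $G$ and order $M-1=p$. It has at most
$L\cdot3M^{2n+1}=3M^{4n+1}$ segments, and
$$T(h)\leq L\cdot M^{2n}\cdot 8M^{4n+2}=8M^{8n+2}.$$

(b) Let $h$ be any control, with gate $G$ and duration $T$. Let $g(t)$
be the solution of (\ref{schr}) for $z=0$, and let $Z$ be a Pauli matrix
of the first qubit. The real function
$$f(t)=d^{-1}\tr\bigl(Zg(t)^{-1}Zg(t)\bigr),\qquad 0\leq t\leq T,$$
satisfies $f(0)=1$ and, by (\ref{bound}), $|f'|\leq2$. Hence
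\begin{equation}
\label{f}
|f(t)|\leq1,\qquad f(t)\geq1-2t.
\end{equation}
Take the bath $\C^2$ and, for real $J$ and $\nu$, the noise
\begin{equation}
\label{test}
E=J\,Z\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}+
\nu\,1\otimes\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
Regard an operator $U$ on $\C^d\otimes\C^2$ as a $2\times2$ matrix of
blocks $U_{jk}$, and put $\ell(U)=d^{-1}\tr(ZG^{-1}U_{21})$. This
functional has norm at most $1$, and it vanishes on every $G\otimes K$
because $\tr Z=0$. The Dyson expansion in powers of $J$ gives
\begin{equation}
\label{first}
\left|\ell\bigl(U_h(1)\bigr)+iJe^{-i\nu T}\hat f(\nu)\right|\leq
\frac{J^2T^2}{2},\qquad \hat f(\nu)=\int_0^Tf(t)e^{i\nu t}\,dt.
\end{equation}

Suppose that $h$ has order $p$. Then the Taylor series of
$\ell(U_h(1))$ in $(J,\nu)$ has no terms of degree at most $p$. Taking
the terms linear in $J$, we find that $\hat f(\nu)=O(\nu^p)$. So $f$ is
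orthogonal on $[0,T]$ to all polynomials of degree less than $p$.

Let $r=\lceil p/2\rceil$. The formula
$$q(T\sin^2x)=\left(\frac{\sin rx}{\sin x}\right)^4,\qquad
0<x\leq\pi/2,$$
defines a polynomial $q$ of degree $2r-2<p$. We have
$0\leq q(t)\leq T^2/t^2$ on $(0,T]$. If $t\leq T/r^2$, then
$x\leq\pi/(2r)$, and so $q(t)\geq(2r/\pi)^4$. Assume that $T<r^2/49$.
Then $T/r^2<1/4$, and $f(t)\geq1/2$ for $t\leq1/4$ by (\ref{f}).
Consequently
$$0=\int_0^Tqf\,dt\geq
\frac12\left(\frac{2r}{\pi}\right)^4\frac{T}{r^2}
-\int_{1/4}^\infty\frac{T^2}{t^2}\,dt
=4T\left(\frac{2r^2}{\pi^4}-T\right)>0,$$
since $\pi^4<98$. This contradiction shows that
$T\geq r^2/49\geq p^2/196$.
\hfill$\Box$
\vspace{.1in}

{\em Proof of Corollary \ref{cor}}. Let $M$ be the largest odd integer
not exceeding $y=(60\eta)^{-1/(8n+1)}$. Then $M\geq3$ and $M>y-2$. Take
the control of Theorem \ref{main}(a) with $p=M-1$. Its duration
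satisfies $T\leq 8M/(60\eta)\leq\eta^{-2}$.

Let $\|E\|\leq\eta$. The sum of the terms of degree less than $M$ in the
Dyson series of $U_h(1)$ has the form $G\otimes K$. As all propagators
are unitary, the norm of the remainder is at most
$$\rho=\frac{(\eta T)^M}{M!}\leq\left(\frac{e\eta T}{M}\right)^M
\leq\left(\frac{8e}{60}\right)^M\leq e^{-M}.$$
Thus $K$ is invertible, and the spectrum of $(K^*K)^{1/2}$ lies in
$[1-\rho,1+\rho]$. The unitary factor $V$ in the polar decomposition of
$K$ satisfies $\|K-V\|\leq\rho$. So
$\epsilon(h,\eta)\leq2e^{-M}\leq15e^{-y}$.
\hfill$\Box$

\section{Additional comments}

\noindent
1. Khodjasteh, Erd\'elyi and Viola \cite{KEV} showed that a lower bound
on the interval between ideal pulses limits the accuracy of decoupling.
Theorem \ref{main}(b) and the following proposition are counterparts of
their results under the restriction (\ref{bound}).

\begin{proposition}\label{floor}
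For every control $h$ of duration $T\geq1$ and every $\eta\in(0,1]$,
$$\epsilon(h,\eta)\geq\frac{\eta}{4}\,(8T)^{-26/\eta}.$$
\end{proposition}

{\em Proof.} The function $\hat f/T$ from (\ref{first}) is analytic and
bounded by $1$ in the upper half-plane. Let $\kappa$ be the maximum of
its modulus on $I=[-\eta/2,\eta/2]$. By (\ref{f}), and because $T\geq1$,
$$\hat f(4i)\geq\int_0^\infty(1-2t)e^{-4t}\,dt=\frac18 .$$
The harmonic measure of $I$ at the point $4i$ is
$(2/\pi)\arctan(\eta/8)\geq\eta/13$. So the two constants theorem gives
$\kappa\geq(8T)^{-13/\eta}$. In (\ref{test}), choose $\nu\in I$ with
$|\hat f(\nu)|=\kappa T$, and $J=\eta\kappa/(2T)$. Then
$\|E\|\leq\eta$, and (\ref{first}) implies
$$\epsilon(h,\eta)\geq\left|\ell\bigl(U_h(1)\bigr)\right|
\geq J\kappa T-\frac{J^2T^2}{2}\geq\frac{\eta\kappa^2}{4}.$$
This is the required estimate.
\hfill$\Box$
\vspace{.1in}

Let $\epsilon^*(\eta)$ be the infimum of the errors of the controls with
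a given gate and with $1\leq T\leq\eta^{-2}$. The controls of Corollary
\ref{cor} belong to this class. Hence, as $\eta\to0$,
$$\frac{1}{8n+1}-o(1)\leq
\frac{\log\log(1/\epsilon^*(\eta))}{\log(1/\eta)}\leq1+o(1).$$
\vspace{.1in}

\noindent
2. In practice only some Hamiltonians can be applied, for example those
acting on one or two qubits. Let the values of the controls be
restricted to a set which is invariant under multiplication by the
numbers in $[-1,1]$. Suppose that each of
$\sigma_1,\ldots,\sigma_{2n},G$ is the gate of such a control of
duration at most $\tau$.

The only segments which enter our construction are dilations and
reversals of the controls $b_j$ in Lemma \ref{common}. The gate of $b_j$
is $s_j^{-1}s_{j-1}$, where $s_0=1$. So $b_j$ can be replaced by a
restricted control of duration at most $2\tau$. We obtain a restricted
control of even order $p$ with gate $G$ and duration at most
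$5\tau(p+1)^{8n+2}$.
\vspace{.1in}

\noindent
3. The same controls correct a noise which varies in time. Replace $zE$
in (\ref{schr}) by $zE(x+zt)$, where $E(x)$ is a polynomial with
operator coefficients; for ideal pulses such noise was treated in
\cite{PU}. Put $\partial=d/dx$. The substitution $U=e^{zt\partial}W$
turns the new equation into (\ref{schr}) for $W$, with the constant
noise $E(x)-i\partial$.

The proof of Theorem \ref{main}(a) is purely algebraic, and it remains
valid when the noise is a $d\times d$ matrix over any complex
associative algebra with unit. We apply it to the algebra of
differential operators in $x$ whose coefficients are polynomials with
values in the operators on $\B$. As $e^{zT\partial}$ commutes with all
$d\times d$ matrices, (\ref{order}) holds for $U$ as well.
\vspace{.1in}

\noindent
4. Two questions are left open. We have not determined the best exponent
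in Theorem \ref{main}; for one qubit it lies between $2$ and $10$. We
also do not treat systems whose dimension $d$ is not a power of $2$.
Proposition \ref{absorb} and Lemma \ref{common} hold for every $d$, but
the nesting uses involutions which commute up to sign and generate all
matrices.

\end{document}
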